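\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RM}{\mathcal{R}}
\DeclareMathOperator{\wt}{wt}

\title{A One-Step Proof of the Schwartz--Vardy Bound
on the Stopping Redundancy of Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz and Vardy proved that a binary linear code with redundancy
$r$ and minimum distance $d\ge3$ has stopping redundancy at most
$\binom r1+\cdots+\binom r{d-2}$. Their proof, like those of the
later refinements by Han and Siegel and by Hollmann and Tolhuizen,
has two stages: it generates all the vectors of weight one on a given
set of columns, and then argues that one of them is cheap enough.
We give a proof with a single stage and no cases. A binary vector has
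weight one if its weight is odd and it vanishes outside two
prescribed positions. On fewer than $d$ columns, this amounts to at
most $d-2$ linear equations, and the bound follows by solving them.
The same equations yield the Hollmann--Tolhuizen refinement. We also
give a direct proof of the Schwartz--Vardy bound for Reed-Muller
codes.
\end{abstract}

\begin{IEEEkeywords}
erasure channels, iterative decoding, linear codes,
Reed-Muller codes, stopping redundancy, stopping sets.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{O}{n} the binary erasure channel, an iterative decoder
makes progress whenever some parity check involves exactly one erased
position. The erasure patterns on which it stalls are the
\emph{stopping sets} of Di, Proietti, Telatar, Richardson, and
Urbanke~\cite{DPTRU}. Dependent checks can remove small stopping
sets, and Schwartz and Vardy~\cite{SV} introduced the \emph{stopping
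redundancy} $\rho(\C)$ to measure how many checks a code $\C$ needs
in order to have no stopping set smaller than its minimum distance
$d$. Their main general result \cite[Theorem~4]{SV} is that, for
$d\ge3$, the sums of at most $d-2$ rows of any parity-check matrix
suffice.

The proof in \cite{SV} starts from $t<d$ columns, selects $t$ rows
that form a basis on these columns, and expresses the $t$ unit
vectors in this basis. This gives a weaker theorem, with $d-1$ in
place of $d-2$. A second stage recovers the loss by means of an
auxiliary function $\mu(t)$ and the assertion that $\mu(t)\le t-1$.
The reason for this assertion, when $t\ge2$, is that at most one unit
vector can be the sum of the entire basis; the case $t=1$ is an
exception.

Later proofs keep this plan and change the second stage. Han and
Siegel~\cite[Theorem~2]{HS} invert the $t\times t$ submatrix and find
a row of odd weight in the inverse. Their bound implies that of
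\cite{SV} when $d$ is odd. Hollmann and
Tolhuizen~\cite[Theorem~4.1]{HT} improve the bound for all $d$. They
distinguish two cases, with a dimension argument in one and the above
argument about the entire basis in the other, and they reach the
smaller sets of columns through a separate reduction. A further
improvement appears in \cite{Xia}, and probabilistic bounds of a
different form, often much smaller, appear in
\cite{HS},~\cite{HT2},~\cite{AA}.

In the next section, we prove the theorem of \cite{SV} without a
second stage. We write down a single system of at most $d-2$ linear
equations, all of whose solutions give suitable checks. No weaker
bound is proved first, no matrix is inverted, and no candidates are
compared. The only tool is Gaussian elimination, which the earlier
proofs also use when they select a basis. The idea closest to ours is
the reduction in \cite[Proposition~3.4]{HT}, where one column is
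\emph{split} into two in order to pass to smaller erasure patterns.
Our system can be viewed as the reverse operation: it \emph{merges}
two columns into their sum.

In Section~III, which is independent of Section~II, we treat the
bound of \cite{SV} for Reed-Muller codes. We conclude in Section~IV
with some remarks and open problems.

\section{General Bounds}

Throughout, $\C$ is a nonzero binary linear code of length $n$, with
minimum distance $d=d(\C)$ and redundancy $r=r(\C)=n-\dim\C$. A
\emph{parity-check matrix} for $\C$ is a matrix whose rows, possibly
dependent, span $\C^\perp$. Any $d-1$ or fewer of its columns are
linearly independent.

\begin{definition}
A \emph{stopping set} of a matrix $H$ is a nonempty set of columns on
which no row of $H$ has weight one. The \emph{stopping distance}
$s(H)$ is the least size of a stopping set. The \emph{stopping
redundancy} $\rho(\C)$ is the least number of rows in a parity-check
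matrix $H$ for $\C$ with $s(H)=d$.
\end{definition}

Every check has even weight on the support of a codeword, so
$s(H)\le d$ always holds. Thus only sets of fewer than $d$ columns
need attention. Recall also that a solvable system of $q$ linear
equations has a solution with at most $q$ nonzero entries: Gaussian
elimination produces at most $q$ pivot unknowns, and the free
unknowns may be set to zero.

\begin{theorem}[Schwartz and Vardy]
\label{main}
If\/ $d\ge3$, then
\begin{equation}
\label{bound}
\rho(\C)\,\le\,\binom r1+\binom r2+\cdots+\binom r{d-2}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Fix an $r\times n$ parity-check matrix $H$, and let $H'$ have the
rows $xH$, for all $x\in\F^r$ with $1\le\wt(x)\le d-2$. These include
the rows of $H$, and their number is the sum in~\eqref{bound}.

Given columns $h_1,\ldots,h_t$ of $H$ with $1\le t<d$, consider the
system
\begin{equation}
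\label{system}
x\cdot(h_1+\cdots+h_t)=1,\qquad x\cdot h_j=0\ \ (3\le j\le t).
\end{equation}
It has $\max\{1,t-1\}\le d-2$ equations, which are independent
because $h_1,\ldots,h_t$ are. Hence it has a solution $x$, plainly
nonzero, with $\wt(x)\le d-2$. On the given columns, the row $xH$ of
$H'$ has odd weight and vanishes beyond the first two. So its weight
there is one, and $s(H')=d$.
\end{IEEEproof}

\medskip
The proof shows where the number $d-2$ comes from. Prescribing a
particular unit vector costs $t$ equations. Leaving open which of two
positions carries the one costs only $t-1$, since over $\F$ the
condition ``exactly one of $y_1,y_2$ is nonzero'' is the linear
equation $y_1+y_2=1$.

Theorem~\ref{main} is now fully proved. As a by-product, the system
\eqref{system} also gives the sharper bound of \cite{HT}, because it
can always be solved with $x_1=1$.

\begin{theorem}[Hollmann and Tolhuizen]
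\label{refined}
If\/ $d\ge3$, then
\[
\rho(\C)\,\le\,\sum_{i=0}^{d-2}\binom{r-1}{i}.
\]
\end{theorem}

\begin{IEEEproof}
Take the rows $xH$ in which $x_1=1$ and at most $d-2$ other entries
of $x$ are nonzero. They include the first row of $H$ and its sum
with each of the other rows, so they span~$\C^\perp$.

Let $h_1,\ldots,h_t$ be as before, and let $e=(1,0,\ldots,0)^T$. If
$e$ is a sum of some of these columns, number them so that $h_1$ is
one of the summands. Now adjoin the equation $x\cdot e=1$ to
\eqref{system}. If it is independent of the others, the enlarged
system is solvable. Otherwise
\[
e=\alpha(h_1+\cdots+h_t)+\beta_3h_3+\cdots+\beta_th_t,
\]
where $\alpha=1$ by the choice of $h_1$, and the new equation follows
from \eqref{system}. In either case, substituting $x_1=1$ in
\eqref{system} leaves a solvable system of at most $d-2$ equations in
$x_2,\ldots,x_r$. A solution with at most $d-2$ nonzero entries gives
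the required row.
\end{IEEEproof}

\section{Reed-Muller Codes}

For $0\le\ell\le m$, the Reed-Muller code $\RM(\ell,m)$ consists of
the evaluations on $\F^m$ of the polynomials of degree at most
$\ell$. It has $d=2^{m-\ell}$ and $r=\sum_{j>\ell}\binom mj$; see
\cite[Chapter~13]{MWS}. Schwartz and Vardy~\cite[Theorem~14]{SV}
bound its stopping redundancy by means of a recursive matrix, several
inductions, and a generating function. (Etzion~\cite{Etzion} later
improved the bound for $\ell=1$.) The matrix below is essentially
theirs, written out explicitly and with different boundary cases.
The halving step in Proposition~\ref{rm-stop} is a standard device,
and it corresponds to the three cases in
\cite[Proposition~12]{SV}. What we add is a description from which
the rank and the number of rows can be read off.

\medskip\noindent
{\bf Construction:}
Let $\ell<m$. A word in $\{0,1,*\}^m$ stands for the set of points of
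$\F^m$ that match it, with $*$ matching either bit. Call the word
\emph{admissible} if it has exactly $\ell+1$ stars and has only zeros
after its last star. The rows of $H_{\ell,m}$ are the incidence
vectors of the admissible words.

\begin{proposition}
\label{rm-check}
$H_{\ell,m}$ is a parity-check matrix for the code $\RM(\ell,m)$.
\end{proposition}

\begin{IEEEproof}
A monomial of degree at most $\ell$ omits one of the $\ell+1$ starred
variables, so it sums to zero over an admissible word. Thus all rows
lie in the dual code. Next, take any of the $r$ points $v\in\F^m$ of
weight greater than $\ell$, and replace its last $\ell+1$ ones by
stars. The resulting word is admissible, and its lexicographically
last point is $v$. These $r$ rows end in distinct positions, so they
are independent.
\end{IEEEproof}

\begin{proposition}
\label{rm-stop}
The stopping distance of $H_{\ell,m}$ is $2^{m-\ell}$.
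\end{proposition}

\begin{IEEEproof}
Let $S\subseteq\F^m$ with $1\le|S|<2^{m-\ell}$. Build a prefix $u$
from left to right, stopping as soon as it has $\ell$ stars. If the
points of $S$ that match the current prefix all agree in the next
coordinate, write a star. Otherwise write a least frequent bit among
them. Some point of $S$ always matches, and each bit at least halves
the number of matches. After $i$ bits this number is less than
$2^{m-\ell-i}$, so $i<m-\ell$. Hence the process stops, with $u$ of
length $\ell+i<m$.

The points of $S$ that match $u$ agree in their first $\ell+i$
coordinates, and their tails form a nonempty proper subset $T$ of
$\F^{m-\ell-i}$. Join each nonzero vector of this space to the vector
obtained by clearing its last one. This graph is connected, since
every vertex leads to zero. So some edge, which we write as
$z{*}0\cdots0$, has exactly one end in $T$. The admissible word
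$uz{*}0\cdots0$ then contains exactly one point of $S$.
\end{IEEEproof}

\begin{theorem}[Schwartz and Vardy]
For $0\le\ell\le m$,
\[
\rho\bigl(\RM(\ell,m)\bigr)
\,\le\sum_{i=0}^{m-\ell-1}\binom{\ell+i}{i}2^i
\,\le\,\frac{dr}{2}.
\]
\end{theorem}

\begin{IEEEproof}
For $\ell=m$, all three quantities are zero. For $\ell<m$, apply
Propositions~\ref{rm-check} and~\ref{rm-stop}. There are
$\binom{\ell+i}{i}2^i$ admissible words with $i$ bits before the last
star, which gives the first inequality. The number of all words with
$\ell+1$ stars is $2^{m-\ell-1}\binom m{\ell+1}\le dr/2$, which gives
the second.
\end{IEEEproof}

\section{Discussion and Open Problems}

The system \eqref{system} also links two notions due to Hollmann and
Tolhuizen \cite{HT},~\cite{HT2}. A set $A\subseteq\F^r$ is a
\emph{generic $(r,s)$-erasure correcting set} if, for any $t\le s$
independent vectors, some $x\in A$ has inner product one with exactly
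one of them. It is an \emph{$(r,s)$-set} if, for any $s$ independent
vectors, some $x\in A$ has inner product one with all of them.
Ahlswede and Aydinian~\cite{AA} describe the latter sets in terms of
linear systems, and note that every $(r,s)$-set is generic
$(r,s)$-erasure correcting. For $1\le s<r$, it is in fact generic
$(r,s+1)$-erasure correcting. Indeed, given $t\le s+1$ independent
vectors $h_j$, put $v=h_1+\cdots+h_t$ and extend
$v,v+h_3,\ldots,v+h_t$ to $s$ independent vectors. Any $x$ having
inner product one with all of these solves \eqref{system}.

We have not seen the system \eqref{system} used in this way before.
Our comparison, however, is with the proofs in
\cite{SV},~\cite{HS},~\cite{HT}; we know \cite{Xia} and \cite{HT2}
only through their abstracts and later accounts.

No second equation can be saved in the same manner. Four distinct
unit vectors never sum to zero, so the unit vectors contain no affine
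plane. Can the several affine lines that they do contain be used
together, to improve on Theorem~\ref{refined} by an equally short
argument? It would also be interesting to know whether the explicit
rows of Section~III lead to a direct proof of Etzion's bound for
$\RM(1,m)$, or to a similar improvement for higher orders.

\end{document}
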